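\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\biboptions{authoryear}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\begin{frontmatter}

\title{Two load cases suffice for chaos in the stress-ratio method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stress-ratio method sizes a truss by repeatedly multiplying the area of each bar by its worst stress over the load cases, divided by the allowable stress. With one load case the method has a Lyapunov function. We prove that with two load cases it need not converge. There is a plane truss of a single material on which the method oscillates forever from an open set of initial designs and has positive topological entropy. This holds for every relaxation exponent in $(0,1]$ and for all nearby geometries and loads. For the unrelaxed method, the uniform initial design is among those that fail. More generally, the logarithms of the areas can be made to follow any prescribed differential equation to any accuracy. The same is true when the worst case is replaced by any non-Euclidean norm of the stresses, whereas for a Euclidean norm the resizing steps always tend to zero. A second construction shows that the two-commodity Physarum dynamics on a graph can be chaotic under the one-norm and under the maximum norm.
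\end{abstract}

\end{frontmatter}

\section{Introduction}

A structure is fully stressed when each of its members reaches the allowable stress in at least one load case. In a statically indeterminate structure the member forces depend on the member sizes, so such a design has to be found by iteration, see \cite{Schmidt1958} and \cite{Razani1965}. The standard iteration is the stress-ratio method: analyze the structure, scale each area by the ratio of its worst stress to the allowable stress, and repeat, see, e.g., \cite{HaftkaGurdal1992}. This paper addresses the question of whether the method always converges when there are several load cases.

We consider linearly elastic pin-jointed trusses, with the same material and the same allowable stress in every bar. The stresses of a bar in the different load cases are aggregated by a norm. The maximum norm gives the classical method. The same equations, written for an electrical network, give the multi-commodity version of the Physarum dynamics of \cite{TeroKobayashiNakagaki2007}, in which each edge adapts to a norm of the flows it carries.

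The answer is negative, and two load cases are enough. We construct a plane truss with a compact forward invariant set of designs, with nonempty interior, in which no orbit converges and on which the method has positive topological entropy (Theorem \ref{Th:chaos}). Neither relaxation nor a small change of the geometry or of the loads removes this behavior. The example is an instance of a general fact: the method can reproduce any differential equation on a compact set (Theorem \ref{Th:univ}). Both results hold for every non-Euclidean norm. Hence the Euclidean norms are exactly those for which the resizing steps tend to zero on all trusses (Corollary \ref{Cor:dich}). For the one-norm and the maximum norm we also obtain chaos on graphs, in discrete and in continuous time (Theorem \ref{Th:net}).

Earlier work falls into three groups. The first concerns the structural iteration itself. Its convergence is discussed in \cite{Razani1965} and \cite{Fuchs1981}, and \cite{MuellerLiuBurns2002} study frames with many fully stressed designs, some of which are unstable fixed points. Instability of a fixed point does not prevent an orbit from converging to another one, and we know of no earlier proof of persistent oscillation.\footnote{The abstract of \cite{Note1985} announces a convergence proof for an analysis/redesign iteration under two loadings. We have not examined its hypotheses or its precise update rule. Theorem \ref{Th:chaos} shows that no such statement holds for the rule \eqref{eq:W} on arbitrary trusses.} The second group concerns networks. \cite{BonifaciMehlhornVarma2012} prove convergence of the Physarum dynamics for the shortest path problem, and \cite{StraszakVishnoi2016} relate it to iteratively reweighted least squares. For several commodities, \cite{BonifaciEtAl2022} consider the one-norm and the two-norm, and their convergence theory rests on a Lyapunov function for the two-norm. \cite{LonardiPuttiDeBacco2022} study a one-norm variant numerically. The third group, which goes back to \cite{Smale1976}, shows that a restricted class of systems contains arbitrary dynamics. From it we borrow the embedding of vector fields in recurrent networks of \cite{FunahashiNakamura1993}, and the two-phase clock that \cite{Branicky1995} uses to iterate a map with a flow.

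The mechanism behind the results is a loss of reciprocity. In a fixed elastic structure, influences between members are symmetric. Under resizing, however, a bar holds its stress constant in its own critical load case and remains sensitive in the other one. Two bars that interact through such a member can influence each other with different strengths and even with opposite signs. Our constructions assemble these interactions into an arbitrary matrix.

The paper is organized as follows. Section \ref{Sec:model} sets up the model. Section \ref{Sec:Eucl} recalls what happens for a Euclidean norm, which includes the case of one load. Section \ref{Sec:main} proves the main results, and Section \ref{Sec:concl} discusses their limits. \ref{App} contains two technical properties of planar norms.

\section{Model setup and preliminary results}\label{Sec:model}

A plane truss consists of finitely many fixed supports and free joints, together with straight bars between them. Bars may cross without being connected. Units are chosen so that Young's modulus and the allowable stress both equal $1$. The displacements of the free joints form a vector $u\in\R^d$. Bar $i$ has length $L_i$ and area $A_i>0$, and its stress equals its strain $a_i\cdot u$, where $a_i\in\R^d$ is determined by the geometry. We assume that the truss is rigid, that is, the $a_i$ span $\R^d$. The vector $A=(A_i)$ is called a design, and $w_i=L_iA_i$ is the volume of bar $i$.

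The $k$ load cases are the columns of a matrix $P\in\R^{d\times k}$. The stresses of bar $i$ in these load cases form the vector
\begin{equation}\label{eq:stress}
\sigma_i(A)=U^{\top}a_i\in\R^k,\qquad\text{where}\quad \Big(\sum_l w_l\,a_la_l^{\top}\Big)U=P .
\end{equation}
Given a norm $N$ on $\R^k$ and a relaxation exponent $\beta\in(0,1]$, the resizing map is
\begin{equation}\label{eq:W}
W_\beta(A)_i=A_i\,N\big(\sigma_i(A)\big)^{\beta}.
\end{equation}
The classical stress-ratio method has $N(\sigma)=\max_l|\sigma^l|$ and $\beta=1$. The positive fixed points of $W_\beta$ are the fully stressed designs. We write $A^n=W_\beta^n(A^0)$. All the orbits that we construct stay in a compact set of positive designs, so a sufficiently small lower bound on the areas would never be active.

A network is a connected graph with oriented edges of lengths $L_i$ and one grounded node. Let $u$ be the potentials of the other nodes, and let $a_i\cdot u$ be the potential at the head of edge $i$ minus that at its tail, divided by $L_i$. Then \eqref{eq:stress} describes $k$ electrical flows, or commodities, for the conductances $A_i/L_i$. The columns of $P$ are the demands, balanced at the grounded node, and $A_i\sigma_i$ is the vector of flows on edge $i$. The Physarum dynamics is
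\begin{equation}\label{eq:Phys}
\dot A_i=N(A_i\sigma_i)-A_i .
\end{equation}
We use the word structure for a truss or a network, and the word bar also for an edge.

It is convenient to work relative to a statically determinate part of the structure. Suppose that the vectors $a_e$, $e\in E$, form a basis of $\R^d$. We call these bars basic, and the remaining bars $j=1,\dots,m$ redundant. Write
\[
a_j=\sum_{e\in E}c_{je}a_e,\qquad P=\sum_{e\in E}a_eP_e^{\top},\qquad P_e\in\R^k .
\]
Every choice of the vectors $P_e$ corresponds to exactly one choice of loads.

\begin{proposition}\label{Prop:basis}
The stresses are the unique solution of
\begin{equation}\label{eq:canon}
\sigma_j=\sum_{e\in E}c_{je}\sigma_e\quad(1\le j\le m),\qquad
w_e\sigma_e+\sum_{j=1}^m c_{je}w_j\sigma_j=P_e\quad(e\in E).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Prop:basis}]
The first group of equations says that $\sigma_i=U^{\top}a_i$ for some $U$ and all $i$. For such stresses, the linear system in \eqref{eq:stress} reads $\sum_i w_ia_i\sigma_i^{\top}=P$. Expanding it in the basis $(a_e)$ gives the second group.
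\end{proof}

\section{The dynamics of resizing with a Euclidean norm}\label{Sec:Eucl}

A norm is Euclidean if it comes from an inner product. Every norm on $\R$ is Euclidean, so this section covers the case of one load. The following result is the usual descent property of volume plus compliance, see \cite{BonifaciEtAl2022} for its continuous-time form. We include the proof as a benchmark and claim no novelty for it.

\begin{proposition}\label{Prop:Eucl}
Let $N$ be Euclidean and $\beta\in(0,1]$. On every structure, every orbit of positive designs is bounded and satisfies $A^{n+1}-A^n\to0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Prop:Eucl}]
Set
\[
\Phi(A)=\sum_iL_iA_i+\min\Big\{\sum_i \frac{L_iN(\phi_i)^2}{A_i}\ :\ \sum_iL_ia_i\phi_i^{\top}=P\Big\}.
\]
After a linear change of the load cases, $N$ is the standard Euclidean norm. The Lagrange conditions then show that the minimum is attained at $\phi_i=A_i\sigma_i(A)$. Let $A'=W_\beta(A)$ and $t_i=N(\sigma_i(A))$. Using the same $\phi_i$ to bound $\Phi(A')$, we get
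\[
\Phi(A)-\Phi(A')\ge\sum_iL_iA_i(1-t_i^{\beta})(1-t_i^{2-\beta})\ge\sum_iL_iA_i(1-t_i^{\beta})^2=\sum_iL_i\frac{(A_i'-A_i)^2}{A_i}.
\]
Thus $\Phi$ does not increase, the orbit is bounded, and the squared increments are summable.
\end{proof}

\section{The dynamics of resizing with a non-Euclidean norm}\label{Sec:main}

From now on $N$ is not Euclidean. By \cite{JordanVonNeumann1935} the parallelogram law fails for some pair of vectors, so $N$ is not Euclidean on some plane of $\R^k$. If all the $P_e$ lie in this plane, then so do all the stresses. We may therefore carry out the constructions with $k=2$.

Call $\tau\in\R^2$ regular if $N(\tau)=1$ and $N$ is differentiable at $\tau$. All but countably many unit vectors are regular. The gradient $\nu$ at a regular $\tau$ satisfies $\nu\cdot\tau=1$ and $|\nu\cdot\sigma|\le N(\sigma)$ for all $\sigma$. For the maximum norm, $\nu$ identifies the critical load case and the sign of the stress in it. Exponentials and logarithms of vectors are taken componentwise.

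We first study a limit in which the redundant bars evolve slowly and the basic bars follow them. We then realize this limit by plane trusses and by networks.

\subsection{The dynamics of the redundant bars}

A \emph{scheme} consists of regular vectors $\tau_1,\dots,\tau_m$ with gradients $\nu_1,\dots,\nu_m$, real numbers $r_1,\dots,r_m$, and a finite set $S$ of indices $e$, each with vectors $\gamma_e=(\gamma_{je})_j\in\R^m$ and $p_e\in\R^2$. Its \emph{field} is
\begin{equation}\label{eq:g}
g_j(x)=r_j+\sum_{e\in S}\gamma_{je}\,\frac{\nu_j\cdot F_e(x)}{N(F_e(x))},\qquad F_e(x)=p_e-\sum_{i=1}^m\gamma_{ie}x_i\tau_i .
\end{equation}
It is defined at those $x\in(0,\infty)^m$ where no $F_e(x)$ vanishes. We will see that $x$ represents the areas of the redundant bars, and that $z=\log x$ approximately solves $\dot z=g(\exp z)$.

Fix a compact set $K\subset\R^q$ with nonempty interior, a continuous $f\colon K\to\R^q$, and $\delta>0$. We say that a field $g$ \emph{carries} $(f,\delta)$ if there is a $C^1$ diffeomorphism $z\mapsto(s,v)$, from an open subset of $\R^m$ onto a neighborhood of $K\times Q$, where $Q=\prod_l[-\eta_l,\eta_l]$ and $\eta_l>0$, with the following property. At the points of $K\times Q$ the field is defined and continuous, and the equation $\dot z=g(\exp z)$ gives
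\begin{equation}\label{eq:carry}
|s-(z_1,\dots,z_q)|<\delta,\qquad|\dot s-f(s)|<\delta,\qquad v_l\dot v_l<0\ \text{ whenever }|v_l|=\eta_l .
\end{equation}
These are strict inequalities on a compact set. They persist under uniformly small continuous perturbations of $g$.

\begin{proposition}\label{Prop:carry}
For every $(f,\delta)$ the following hold.
\begin{itemize}
\item[(a)] There is a square matrix $G$ such that the field $-\log x+Gx$ carries $(f,\delta)$.
\item[(b)] There is a scheme whose field carries $(f,\delta)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Prop:carry}]
Consider (a), where we follow the idea of \cite{FunahashiNakamura1993}. By the Stone--Weierstrass theorem there are matrices $\Lambda\in\R^{m\times q}$ and $B\in\R^{q\times m}$ such that
\[
|B\exp(\Lambda s)-s-f(s)|<\delta/2\qquad\text{on }K.
\]
We may assume that the first $q$ rows of $\Lambda$ form the identity matrix. Put $G=\Lambda B$, $s=(z_1,\dots,z_q)$ and $v_l=z_l-(\Lambda s)_l$ for $l>q$. Then $\dot s=-s+B\exp z$ and $\dot v=-v$. Hence \eqref{eq:carry} holds if $Q$ is small enough.

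Consider (b). Property \ref{Pr:four} in \ref{App} provides regular vectors $\hat\tau_1,\dots,\hat\tau_4$, with gradients $\hat\nu_1,\dots,\hat\nu_4$, for which the numbers
\begin{equation}\label{eq:lm}
\lambda_a=\frac{\det(\hat\nu_a,\hat\nu_3)}{\det(\hat\tau_a,\hat\tau_3)},\qquad
\mu_a=\frac{\det(\hat\nu_a,\hat\nu_4)}{\det(\hat\tau_a,\hat\tau_4)}\qquad(a=1,2)
\end{equation}
are defined and positive, and $\lambda_1\mu_2\ne\lambda_2\mu_1$. Let $G\in\R^{m\times m}$ be as in (a). We use $2m$ variables: $x_1,\dots,x_m$ with direction $\hat\tau_1$, and $\bar x_1,\dots,\bar x_m$ with direction $\hat\tau_2$. We build a field from the terms of Property \ref{Pr:terms}.

First, give each variable the term $-\log$ of itself.

Second, for each $i$ apply Property \ref{Pr:terms}(a) with $\tau=\hat\tau_3$. Let $\gamma$ have the entry $\sqrt\kappa/\det(\hat\tau_1,\hat\tau_3)$ at $x_i$, the entry $-\sqrt\kappa/\det(\hat\tau_2,\hat\tau_3)$ at $\bar x_i$, and zeros elsewhere. This contributes
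\[
-\kappa\lambda_1(x_i-\bar x_i)\ \text{ to }\tfrac{d}{dt}\log x_i,\qquad
\kappa\lambda_2(x_i-\bar x_i)\ \text{ to }\tfrac{d}{dt}\log\bar x_i .
\]
In the coordinates
\[
\zeta=\frac{\lambda_2\log x+\lambda_1\log\bar x}{\lambda_1+\lambda_2},\qquad D=\log x-\log\bar x,
\]
these contributions cancel exactly in $\dot\zeta$, and they add $-\kappa(\lambda_1+\lambda_2)(x-\bar x)$ to $\dot D$.

Third, write $G$ as a sum of matrices $u\tilde u^{\top}$ with $u,\tilde u\in\R^m$. For each of them, apply Property \ref{Pr:terms}(a) with $\tau=\hat\tau_4$, with entries $\alpha_i/\det(\hat\tau_1,\hat\tau_4)$ at $x_i$ and $\bar\alpha_i/\det(\hat\tau_2,\hat\tau_4)$ at $\bar x_i$. The contribution to $\dot\zeta_i$ is
\[
-\frac{\lambda_2\mu_1\alpha_i+\lambda_1\mu_2\bar\alpha_i}{\lambda_1+\lambda_2}\ \sum_l(\alpha_lx_l+\bar\alpha_l\bar x_l).
\]
Since $\lambda_1\mu_2\neq\lambda_2\mu_1$, we can choose $\alpha_i,\bar\alpha_i$ so that the first factor, including its sign, equals $u_i$, and $\alpha_i+\bar\alpha_i=\tilde u_i$.

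Now let $\zeta$ range over the compact set that corresponds to $K\times Q$ in (a), and let $|D_i|\le\eta$ for all $i$. The field that we have built satisfies
\[
\dot\zeta=-\zeta+G\exp\zeta+O(\eta),\qquad \dot D=-\kappa(\lambda_1+\lambda_2)(x-\bar x)+O(1),
\]
with constants independent of $\kappa$. Moreover, $\log x=\zeta+O(\eta)$. Take the coordinates $(s,v)$ of (a) as functions of $\zeta$, and append $D$ to $v$. For small $\eta$, the inequalities obtained in (a) persist. Fix such an $\eta$. For large $\kappa$ we then have $D_i\dot D_i<0$ whenever $|D_i|=\eta$. So the field carries $(f,\delta)$. By Property \ref{Pr:terms}, it can be uniformly approximated on this compact set by fields of schemes, and a close enough approximation also carries $(f,\delta)$.
\end{proof}

We now connect schemes with structures. A \emph{realization} of a scheme is a family of structures, one for each small $\eps>0$, all with the same number of bars, that satisfies the following conditions.
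\begin{itemize}
\item[(R1)] There are $m$ redundant bars, each of length $1$. The basic bars are divided into \emph{shared} bars, indexed by $S$, and \emph{private} bars.
\item[(R2)] A shared bar has $c_{je}=\eps\gamma_{je}$ and $P_e=\eps p_e$.
\item[(R3)] A private bar has $P_e=M_e\tau_e$, with $N(\tau_e)=1$ and $M_e\ge\eps^{-3}$. Its coefficients $c_{je}$ are bounded uniformly in $\eps$, and they vanish for all but at most one $j$.
\item[(R4)] $\sum_{e\text{ private}}c_{je}\tau_e=(1+\eps r_j)\tau_j$ for every $j$.
\end{itemize}
Thus the private bars are heavily loaded, and they impose on bar $j$ a stress close to $\tau_j$.

A \emph{tube} for $(f,\delta)$ with step $\eps$ is a homeomorphism $(s,v)$, from an open set $\mathcal U$ of positive designs onto a neighborhood of $K\times Q$ for some closed box $Q$ with nonempty interior, with the following property. Let $\T$ be the preimage of $K\times Q$. For all $A\in\T$ and all $\beta\in(0,1]$, the design $A'=W_\beta(A)$ lies in $\mathcal U$, and
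\begin{equation}\label{eq:tube}
|s(A)-(\log A_1,\dots,\log A_q)|<\delta,\qquad v(A')\in Q,\qquad |s(A')-s(A)-\beta\eps f(s(A))|\le\beta\eps\delta .
\end{equation}
So an orbit follows the Euler method for $\dot s=f(s)$ approximately, and it can leave $\T$ only when $s$ leaves $K$. The set $\T$ is compact and has nonempty interior. The tube is \emph{robust} if the same homeomorphism is a tube for all sufficiently close geometries and loads.

\begin{proposition}\label{Prop:tube}
Suppose that the field of a scheme carries $(f,\delta)$, and consider a realization of the scheme. For every small enough $\eps$ the structure has a robust tube for $(f,\delta)$ with step $\eps$. The bound on $\eps$ does not depend on the choice of the $M_e\ge\eps^{-3}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Prop:tube}]
Let $x_j=w_j=A_j$ for the redundant bars. Let $X$ be the compact set of those $x$ for which $\log x$ corresponds to a point of $K\times Q$ in \eqref{eq:carry}. On a compact neighborhood of $X$ no $F_e$ vanishes, and each $\log N(F_e)$ is Lipschitz. Define
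\[
y_e=\log\frac{w_e}{\eps N(F_e(x))}\quad(e\text{ shared}),\qquad y_e=\log\frac{w_e}{M_e}\quad(e\text{ private}).
\]
Append the $y_e$ to the coordinates $v$. Let $\T$ be given by $x\in X$, $|y_e|\le\sqrt\eps$ for shared $e$, and $|y_e|\le\eps^2$ for private $e$. All the estimates below are uniform on $\T$ and in $\beta$.

By \eqref{eq:canon},
\[
\sigma_e=\exp(-y_e)\,\frac{p_e-\sum_j\gamma_{je}x_j\sigma_j}{N(F_e(x))}\ \ (e\text{ shared}),\qquad
\sigma_e=\exp(-y_e)\Big(\tau_e-\frac1{M_e}\sum_jc_{je}x_j\sigma_j\Big)\ \ (e\text{ private}).
\]
Substitute these into $\sigma_j=\sum_ec_{je}\sigma_e$. By (R2)--(R4), we obtain $\sigma_j=\tau_j+O\big(\eps(1+\max_i|\sigma_i|)\big)$, where the maximum is over the redundant bars. Hence these stresses are bounded, and $\sigma_j=\tau_j+O(\eps)$. It follows that
\[
\sigma_e=\exp(-y_e)\Big(\frac{F_e(x)}{N(F_e(x))}+O(\eps)\Big)\ \ (e\text{ shared}),\qquad
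\sigma_e=\exp(-y_e)\big(\tau_e+O(\eps^3)\big)\ \ (e\text{ private}).
\]
Substituting once more gives
\[
\sigma_j=(1+\eps r_j)\tau_j+\eps\sum_{e\in S}\gamma_{je}\frac{F_e(x)}{N(F_e(x))}+O(\eps^{3/2}).
\]
Since $N$ is Lipschitz, and differentiable at $\tau_j$, we conclude that
\begin{equation}\label{eq:est}
\log N(\sigma_j)=\eps g_j(x)+o(\eps),\qquad
\log N(\sigma_e)=\begin{cases}-y_e+O(\eps)&(e\text{ shared}),\\ -y_e+O(\eps^3)&(e\text{ private}).\end{cases}
\end{equation}

In one step, $\log w_i$ increases by $\beta\log N(\sigma_i)$. In particular $x$ moves by $O(\beta\eps)$. Therefore the new value of $y_e$ is $(1-\beta)y_e+O(\beta\eps)$ for a shared bar, and $(1-\beta)y_e+O(\beta\eps^3)$ for a private bar. For small $\eps$ these values obey the bounds that define $\T$.

Each coordinate of \eqref{eq:carry} is a $C^1$ function of $\log x$. It changes by $\beta\eps$ times its derivative along $g$, with error $\beta\,o(\eps)$. This gives the last inequality in \eqref{eq:tube}. By compactness, there is $c>0$ such that $\dot v_l\le-c$ when $v_l\ge\eta_l-c$, and $\dot v_l\ge c$ when $v_l\le-\eta_l+c$. So for small $\eps$ no step can cross a face of $Q$. The first inequality in \eqref{eq:tube} is part of \eqref{eq:carry}.

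Finally, fix $\eps$ and the $M_e$. The stresses depend continuously on the geometry and the loads, uniformly on $\T$. For close enough data each $\log N(\sigma_i)$ changes by less than $\eps^3$, so \eqref{eq:est} still holds, with the coordinates regarded as fixed functions of $A$. The preceding two paragraphs used only \eqref{eq:est}. Hence the tube is robust.
\end{proof}

\subsection{The dynamics of a plane truss}

It remains to produce the coefficients $c_{je}$ from an actual geometry. Each redundant bar will be the last segment of a polygonal chain, and the bends of the chain will determine its coefficients.

\begin{theorem}\label{Th:univ}
Let $N$ be a non-Euclidean norm. For every compact $K\subset\R^q$ with nonempty interior, every continuous $f\colon K\to\R^q$ and every $\delta>0$, there is a loaded plane truss that has a robust tube for $(f,\delta)$ with a step $\eps<\delta$. Moreover, $W_1$ maps the uniform design $(1,\dots,1)$ into the interior of $\T$.
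\end{theorem}

\begin{proof}[Proof of Theorem \ref{Th:univ}]
Take the scheme of Proposition \ref{Prop:carry}(b). Add four indices with $\gamma_e=0$ and $p_e\ne0$, which does not change the field. Number $S=\{1,\dots,n\}$ so that these four come first.

\emph{The geometry.} For $e\in S$ place a free joint $J_e$ at $(0,e)$. The shared bar $e$ joins $J_e$ to a support at $(-1,e)$, so that $\sigma_e$ is the horizontal displacement of $J_e$. A vertical guide bar joins $J_e$ to a support at $(0,e+\frac12)$.

Fix $j\in\{1,\dots,m\}$, and omit it from the notation for the objects that belong to it. Put $c_e=\eps\gamma_{je}$, $b_{n+1}=0$, and $b_e=b_{e+1}+c_e$ for $1\le e\le n$. Define points
\[
Z_{n+1}=(j,n+1),\qquad Z_{e-1}=Z_e-h_e\,(b_e,1)\quad(1\le e\le n+1),
\]
where $h_e=1$ for $e\geq2$ and $h_1>0$ is chosen below. For $1\le e\le n$ we have $Z_e=(X_e,e)$ with $X_e=j+O(\eps)>0$. The points $Z_0$ and $Z_{n+1}$ are supports, and the others are free joints. Segment $e$ is a bar from $Z_{e-1}$ to $Z_e$. For $1\le e\le n$, tie $e$ is a horizontal bar from $J_e$ to $Z_e$. Segment $n+1$ has length $1$, and it is the redundant bar $j$. All the other segments, the ties and the guides are private.

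Each free joint is attached by two non-parallel basic bars to supports or to joints introduced before it. Hence the vectors of the basic bars form a basis.

\emph{The coefficients.} Let $(\xi_e,\omega_e)$ be the displacement of $Z_e$. The strain of segment $e$ satisfies
\[
h_e(1+b_e^2)\,\sigma^{\rm seg}_e=b_e(\xi_e-\xi_{e-1})+\omega_e-\omega_{e-1}.
\]
Sum over $1\le e\le n+1$. The displacements of the two supports vanish, so the right side sums to $\sum_{e\le n}c_e\xi_e$. Also $\xi_e=\sigma_e+X_e\sigma^{\rm tie}_e$. Thus
\[
\sigma_j=\sum_{e=1}^nc_e\sigma_e+\sum_{e=1}^nc_eX_e\,\sigma_e^{\rm tie}-\sum_{e=1}^nh_e(1+b_e^2)\,\sigma^{\rm seg}_e .
\]
The shared bars therefore have the coefficients required by (R2).

Choose a unit vector $\tau'$ not parallel to $\tau_j$. Give segments $1,2,3$ the directions $-\tau_j,\tau',-\tau'$. Give the other private segments and the ties the direction $\tau_j$, and the guides any unit direction. Since $b_2=b_3$, condition (R4) becomes
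\[
h_1(1+b_1^2)=1+\eps r_j+\sum_{e=4}^n(1+b_e^2)-\sum_{e=1}^nc_eX_e .
\]
This defines $h_1=n-2+O(\eps)>0$. With the loads prescribed in (R2) and (R3), we have a realization. Proposition \ref{Prop:tube} gives a robust tube for small $\eps$ and for any $M_e\ge\eps^{-3}$.

\emph{The uniform design.} Let $w^0$ be the volumes of the uniform design, and let $x^*$ be an interior point of the set $X$ in the proof of Proposition \ref{Prop:tube}. We choose the $M_e$ so that the stresses of this design are
\[
\sigma_j=\frac{x_j^*\tau_j}{w_j^0},\qquad\sigma_e=\frac{P_e-\sum_jc_{je}x_j^*\tau_j}{w_e^0}.
\]
These satisfy the second group of equations in \eqref{eq:canon}. The first group says, for each $j$, that
\[
\sum_{e\text{ private}}M_e\,\frac{c_{je}\tau_e}{w_e^0}
\]
equals a certain vector that does not depend on the $M_e$. For segments $1,2,3,4$ of chain $j$, the vectors $c_{je}\tau_e$ are positive multiples of $\tau_j,-\tau',\tau',-\tau_j$. So we can solve this equation by starting from $M_e=\eps^{-3}$ and increasing these four values. Different chains involve different private bars.

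After one step with $\beta=1$, the volumes are $N(w_i^0\sigma_i)$. Hence $x=x^*$, while $y_e=0$ for the shared bars and $y_e=O(\eps^3)$ for the private bars. This design is interior to $\T$.
\end{proof}

In this truss the ties of different chains overlap. That is inessential: the conclusions persist under small changes of the geometry, so the joints and supports can be moved into general position.

We now choose a particular $f$. Recall that a continuous map of a compact metric space has topological entropy at least $h$ if, for some $\rho>0$, the maximal number of orbits that are pairwise $\rho$-separated within $n$ steps has upper exponential growth rate at least $h$.

\begin{theorem}\label{Th:chaos}
Let $N$ be a non-Euclidean norm, for instance the maximum norm on $\R^2$, and let $R\ge1$. There are a loaded plane truss and a compact set $\T$ of positive designs, with nonempty interior, such that for every $\beta\in(0,1]$:
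\begin{itemize}
\item[(i)] $W_\beta(\T)\subseteq\T$;
\item[(ii)] every orbit in $\T$ satisfies $\inf_n|A^{n+1}-A^n|>0$ and $\limsup_n\log A_1^n-\liminf_n\log A_1^n\ge R$;
\item[(iii)] $W_\beta$ has positive topological entropy on $\T$.
\end{itemize}
For $\beta=1$ the orbit of the uniform design enters $\T$ in one step. All these statements hold, with the same $\T$, for all sufficiently close geometries and loads.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Th:chaos}]
Write $(s_1,s_2)=\varrho(\cos\theta,\sin\theta)$, and let $K\subset\R^4$ be given by $R\le\varrho\le R+2$ and $|s_3|,|s_4|\le3$. Let $\cl(t)$ be the point of $[-2,2]$ nearest to $t$, and let $T(t)=\cl(8|t|-6)$. With $t^{\pm}=\max\{\pm t,0\}$, define a Lipschitz field $f$ near $K$ by
\begin{align*}
\dot\varrho&=R+1-\varrho, & \dot s_3&=3(\sin\theta)^-(s_4-s_3)+\cl(s_3)-s_3,\\
\dot\theta&=1, & \dot s_4&=3(\sin\theta)^+(T(s_3)-s_4)+\cl(s_4)-s_4 .
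\end{align*}
Apply Theorem \ref{Th:univ} with a small $\delta$. Below we use only \eqref{eq:tube} and $\eps<\delta$, and the constants depend only on $R$. The assertions on the uniform design and on close data then follow from Theorem \ref{Th:univ}.

Consider (i). The field $f$ points strictly inward on each of the six faces of $K$. So for small $\delta$ a step satisfying \eqref{eq:tube} cannot leave $K$, by the argument used for $Q$ in Proposition \ref{Prop:tube}.

Consider (ii). Since $|f|\ge1$ on $K$, every step moves $s$ by at least $\beta\eps/2$. Uniform continuity of $s$ on $\T$ gives the first claim. Next, let $s(t)$ be the piecewise linear curve with $s(n\beta\eps)=s(A^n)$. It satisfies
\begin{equation}\label{eq:approx}
|\dot s-f(s)|=O(\delta)\qquad\text{for almost every }t.
\end{equation}
In particular $\dot\theta=1+O(\delta)\in[\frac23,\frac32]$. So $\log A_1^n$ exceeds $R-O(\delta)$ infinitely often, and it is below $-R+O(\delta)$ infinitely often. This gives the second claim.

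Consider (iii). Take an exact solution of $\dot s=f(s)$ with $\theta(0)=0$, $|s_3(0)|\le1$ and $|s_4(0)|\le3$, and put $T_0=T(s_3(0))$. On $[0,\pi]$ the variable $s_3$ is constant, and $|s_4(\pi)-T_0|\le5\exp(-6)$. On $[\pi,2\pi]$ the distance $|s_4-T_0|$ does not increase, while $s_3$ relaxes towards $s_4$. This gives
\[
|s_3(2\pi)-T_0|\le8\exp(-6)<\tfrac14 .
\]
For a curve satisfying \eqref{eq:approx} with $\theta(0)=0$, let $t_l\le3\pi l$ be the time at which $\theta=2\pi l$, and put $\alpha_l=s_3(t_l)$. We have $t_{l+1}-t_l=2\pi+O(\delta)$. By Gronwall's inequality, for small $\delta$,
\begin{equation}\label{eq:return}
|\alpha_{l+1}-T(\alpha_l)|<\tfrac12\qquad\text{whenever }|\alpha_l|\le1 .
\end{equation}

Now take the initial designs with $s=(R+1,0,\alpha,0)$, $\alpha\in[-1,1]$, and with a fixed value of $v$. Each $\alpha_l$ is a continuous function of $\alpha$. Put $I_\pm=\pm[\frac12,1]$, and note that $T(\pm\frac12)=-2$ and $T(\pm1)=2$. Suppose that $\alpha_l$ maps an interval onto a set containing $[-1,1]$. Then for either sign some subinterval is mapped exactly onto $I_\pm$. By \eqref{eq:return}, $\alpha_{l+1}$ maps this subinterval onto a set containing $[-1,1]$. By induction, each of the $2^{\ell}$ sign sequences is the itinerary of $(\alpha_0,\dots,\alpha_{\ell-1})$ through $I_\pm$ for some initial design. This is the usual argument for a topological horseshoe, see \cite{KennedyYorke2001}.

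Suppose that two of these orbits have $s$-coordinates within $\rho$ of each other up to step $\lceil3\pi\ell/(\beta\eps)\rceil$. Then their angles, their times $t_l$, and hence their values $\alpha_l$, differ by $O(\rho)$ for $l<\ell$. For different itineraries some $\alpha_l$ differs by at least $1$. So for a small fixed $\rho$, the $2^\ell$ orbits are pairwise separated in the coordinate $s$. Since $s$ is uniformly continuous on $\T$, the entropy is at least $\beta\eps\log2/(3\pi)$.
\end{proof}

Together with Proposition \ref{Prop:Eucl}, this identifies exactly the norms for which resizing settles down.

\begin{corollary}\label{Cor:dich}
Fix $\beta\in(0,1]$ and a norm $N$ on $\R^k$. The following are equivalent:
\begin{itemize}
\item[(a)] on every loaded plane truss, every orbit of positive designs satisfies $A^{n+1}-A^n\to0$;
\item[(b)] $N$ is Euclidean.
\end{itemize}
\end{corollary}

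\subsection{The dynamics of a network}

In a network the coefficients $c_{je}$ are constrained, because every redundant edge closes a cycle with a spanning tree. The construction in Proposition \ref{Prop:carry}(b) is therefore not available. For the maximum norm we can replace it with one-way couplings.

\begin{theorem}\label{Th:net}
Let $N$ be the maximum norm or the one-norm on $\R^2$. For every $(f,\delta)$ there is a network with two commodities that has a robust tube for $(f,\delta)$ with a step $\eps<\delta$. Consequently, there is a network for which (i)--(iii) of Theorem \ref{Th:chaos} hold. For this network, the Physarum flow \eqref{eq:Phys} also leaves $\T$ forward invariant, has no convergent solution in $\T$, and has positive topological entropy on $\T$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Th:net}]
Since $|\sigma^1|+|\sigma^2|=\max\{|\sigma^1+\sigma^2|,|\sigma^1-\sigma^2|\}$, a linear change of the demands reduces the one-norm to the maximum norm. We treat the latter.

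\emph{Schemes that networks realize.} Suppose that $S$ consists of two kinds of indices. A \emph{local} index has exactly one nonzero entry $\gamma_{je}$, which is positive. A \emph{hub} has entries in $\{0,\pm\ell_e\}$ for some $\ell_e>0$. Suppose also that each $j$ has a positive entry at exactly one hub, which it \emph{reads}, and a negative entry at exactly one hub, which it \emph{feeds}.

Make each hub a node, joined to the ground by an edge of length $\eps\ell_e$ oriented towards the hub. From the hub that $j$ reads, start a path oriented away from that hub. It has one edge of length $\eps\gamma_{je}$ for each local index of $j$, and one private edge of length $1+\eps r_j$ and direction $\tau_j$. The redundant edge $j$, of length $1$, runs from the hub that $j$ feeds to the end of this path. The non-redundant edges form a spanning tree. Adding potential differences around the cycle of $j$ gives the coefficients in (R2)--(R4). With the corresponding demands we obtain a realization.

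\emph{One-way couplings.} Let $0<\alpha<1$. Variables of type I have direction $(1,\alpha)$ and gradient $(1,0)$. Variables of type II have direction $(-\alpha,1)$ and gradient $(0,1)$. Each hub is read by variables of one type and fed by variables of the other type.

Apply Property \ref{Pr:terms}(a) to a hub, with entries $\pm\sqrt{\varphi/2}$ for an arbitrary weight $\varphi>0$. Use $\tau=(\alpha,1)$ if the readers have type I, and $\tau=(1,-\alpha)$ if they have type II. In both cases the feeders have the same gradient as $\tau$, so they receive no contribution. Let $\Sigma_{\rm f}$ and $\Sigma_{\rm r}$ be the sums of the feeding and of the reading variables. The readers receive
\[
-\varphi\Big(\alpha\Sigma_{\rm f}+\frac{1-\alpha^2}2\Sigma_{\rm r}\Big)\ \ (\text{type I}),\qquad
\varphi\Big(\alpha\Sigma_{\rm f}-\frac{1-\alpha^2}2\Sigma_{\rm r}\Big)\ \ (\text{type II}).
\]
As $\alpha\to1$, these tend to $-\varphi\Sigma_{\rm f}$ and $\varphi\Sigma_{\rm f}$. By Property \ref{Pr:terms}, we may add constants and nonincreasing functions of each variable to its own equation, and the approximating schemes use only hubs and local indices.

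\emph{The wiring.} Let $G\in\R^{m\times m}$ be as in Proposition \ref{Prop:carry}(a). Write $G=G^+-G^-$, where both matrices have positive entries. Choose $C$ larger than every $G^+_{il}x_l$ on the compact set of (a).

The main variables $x_1,\dots,x_m$ have type I. Each reads its own input hub, of weight $1$, and feeds its own output hub. For each pair $(i,l)$ introduce four relay variables $\xi^1,\dots,\xi^4$, of types II, II, I, II:
\begin{itemize}
\item $\xi^1$ and $\xi^2$ read the output hub of $x_l$;
\item $\xi^2$ feeds a new hub read by $\xi^3$, and $\xi^3$ feeds a new hub read by $\xi^4$;
\item $\xi^1$ and $\xi^4$ feed the input hub of $x_i$.
\end{itemize}
Give all hubs other than the input hubs the weight $\varphi$. The schemes above approximate, uniformly on compact sets, the field
\begin{gather*}
\tfrac{d}{dt}\log x_i=-\log x_i+mC-\sum_l(\xi^1_{il}+\xi^4_{il}),\\
\tfrac{d}{dt}\log\xi^1_{il}=\varphi\big(x_l-\xi^1_{il}/G^-_{il}\big),\qquad
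\tfrac{d}{dt}\log\xi^2_{il}=\varphi\big(x_l-\xi^2_{il}/G^+_{il}\big),\\
\tfrac{d}{dt}\log\xi^3_{il}=\varphi\big(C-\xi^2_{il}-\xi^3_{il}\big),\qquad
\tfrac{d}{dt}\log\xi^4_{il}=\varphi\big(\xi^3_{il}-\xi^4_{il}\big).
\end{gather*}
Append to the coordinates $v$ of (a) the deviations
\[
\xi^1_{il}-G^-_{il}x_l,\qquad\xi^2_{il}-G^+_{il}x_l,\qquad\xi^3_{il}-(C-G^+_{il}x_l),\qquad\xi^4_{il}-(C-G^+_{il}x_l),
\]
with half-widths $\eta,\eta,2\eta,3\eta$. On this set the main variables satisfy $\frac{d}{dt}\log x=-\log x+Gx+O(\eta)$, uniformly in $\varphi$. Choose $\eta$ so small that the inequalities of (a) persist and the relay variables are bounded away from zero. On each new face, the corresponding relay moves inward with speed at least a positive constant times $\varphi\eta$, while $\dot x$ is bounded independently of $\varphi$. So for large $\varphi$ the field carries $(f,\delta)$. The same is then true of a scheme that a network realizes, and Proposition \ref{Prop:tube} gives the tube. The proof of Theorem \ref{Th:chaos} now applies unchanged.

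\emph{Continuous time.} Equation \eqref{eq:Phys} reads $\frac{d}{dt}\log A_i=N(\sigma_i)-1$. The estimates \eqref{eq:est} remain valid with $N-1$ in place of $\log N$, because the difference is $O((\log N)^2)$. So the Euler method for this equation in the variables $\log A$, with any step $\beta\in(0,1]$, satisfies \eqref{eq:tube} and preserves $\T$. The field is Lipschitz near $\T$, so we may let $\beta\to0$. We find that the flow preserves $\T$, and that $t\mapsto s(A(t/\eps))$ satisfies \eqref{eq:approx}. The arguments for (ii) and (iii) then give non-convergence and positive entropy.
\end{proof}

The smallest instance of the coupling above shows the mechanism clearly. Take one variable of each type and two hubs, with each variable feeding the hub that the other reads. As $\alpha\to1$ the field tends to
\[
\tfrac{d}{dt}\log x_1=r_1-\varphi x_2,\qquad \tfrac{d}{dt}\log x_2=r_2+\varphi x_1 .
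\]
For $r_2<0<r_1$ this is Volterra's predator--prey system. Two edges sized by different commodities can thus behave as prey and predator.

\section{Conclusions}\label{Sec:concl}

The stress-ratio method has no general convergence theorem once there are two load cases. It can oscillate forever on an open set of problems and initial designs, it can have positive entropy, and relaxation does not cure this. The cause is the way in which the load cases are aggregated: every non-Euclidean norm admits such examples, and no Euclidean norm does. On graphs, the same failure occurs for the Physarum dynamics with two commodities under the one-norm and the maximum norm.

Our examples have many bars, of very different sizes. They exclude a general theorem, but they do not indicate how often oscillation arises in practice. Non-convergence is proved on a set with nonempty interior, whereas the orbits that produce the entropy are not shown to have positive measure. In Theorem \ref{Th:net} each commodity has many sources and sinks.

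Three questions remain. The first is to find the smallest degree of static indeterminacy that allows persistent oscillation. The second is whether some truss defeats the method from almost every initial design. The third is whether chaos occurs on graphs when each commodity has a single source and a single sink.

\appendix
\section{}\label{App}

This appendix proves the two properties of planar norms used in Section \ref{Sec:main}. For regular vectors $\tau,\tau_i,\tau_j$, where $\tau$ and $\tau_j$ have gradients $\nu$ and $\nu_j$, multiplicativity of the determinant and $\nu\cdot\tau=1$ give
\begin{equation}\label{eq:BC}
\nu_j\cdot\tau_i-(\nu_j\cdot\tau)(\nu\cdot\tau_i)=\det(\nu_j,\nu)\det(\tau_i,\tau).
\end{equation}

\begin{property}\label{Pr:terms}
Fix regular vectors $\tau_1,\dots,\tau_m$ and a compact set $X\subset(0,\infty)^m$. Every finite sum of constant fields and fields of the following two kinds is a uniform limit on $X$ of fields of schemes with these directions.
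\begin{itemize}
\item[(a)] The field with components
\[
-\gamma_j\det(\nu_j,\nu)\sum_i\gamma_i\det(\tau_i,\tau)\,x_i,
\]
where $\gamma\in\R^m$ and $\tau$ is regular with gradient $\nu$. The approximation uses one index $e$, with $\gamma_e$ a positive multiple of $\gamma$.
\item[(b)] A field whose $j$-th component is a continuous nonincreasing function of $x_j$, and whose other components vanish. The approximation uses indices whose only nonzero entry is $\gamma_{je}>0$.
\end{itemize}
\end{property}

\begin{proof}[Proof of Property \ref{Pr:terms}]
Fields of schemes with the given directions are closed under addition and contain the constants. So it is enough to treat each kind separately.

For (a), take $\gamma_e=t\gamma$ and $p_e=t^2\tau$, and put $V=\sum_i\gamma_ix_i\tau_i$. As $t\to\infty$, uniformly on $X$,
\[
\frac{F_e}{N(F_e)}=\frac{\tau-V/t}{N(\tau-V/t)}=\tau-\frac{V-(\nu\cdot V)\tau}{t}+o(1/t).
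\]
Take the scalar product with $t\gamma_j\nu_j$, cancel the constant term by means of $r_j$, and use \eqref{eq:BC}.

For (b), choose $\tau'$ not parallel to $\tau_j$. Take $\gamma_{je}=c>0$ and $p_e=c(\vartheta\tau_j+t\tau')$ with $t>0$. Then $F_e$ never vanishes, and the contribution to $g_j$ is
\[
c\,\frac{\nu_j\cdot\big((\vartheta-x_j)\tau_j+t\tau'\big)}{N\big((\vartheta-x_j)\tau_j+t\tau'\big)}\in[-c,c].
\]
As $t\to0$ it tends to $c\operatorname{sign}(\vartheta-x_j)$, uniformly outside any neighborhood of $\vartheta$. On a compact interval, a continuous nonincreasing function is within $2c$ of a constant plus a finite sum of such steps, located at distinct points $\vartheta$. For small $t$, replacing the steps by the expressions above adds an error of at most $3c$. Since $c$ is arbitrary, (b) follows.
\end{proof}

\begin{property}\label{Pr:four}
If $N$ is a non-Euclidean norm on $\R^2$, there are regular vectors $\hat\tau_1,\dots,\hat\tau_4$ for which the numbers in \eqref{eq:lm} are defined and positive, and $\lambda_1\mu_2\ne\lambda_2\mu_1$.
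\end{property}

\begin{proof}[Proof of Property \ref{Pr:four}]
Write $n_{ab}=\det(\hat\nu_a,\hat\nu_b)$ and $t_{ab}=\det(\hat\tau_a,\hat\tau_b)$. Gradients have dual norm $1$, so $n_{ab}=0$ only if $\hat\nu_a=\pm\hat\nu_b$. If $n_{ab}\neq0$, then $\hat\tau_a\ne\pm\hat\tau_b$, and so $t_{ab}\ne0$. By \eqref{eq:BC},
\[
n_{ab}t_{ab}=1-(\hat\nu_a\cdot\hat\tau_b)(\hat\nu_b\cdot\hat\tau_a)\ge0 .
\]
Thus the four numbers are defined and positive as soon as $n_{ab}\neq0$ for $a\in\{1,2\}$ and $b\in\{3,4\}$.

Suppose first that the unit circle of $N$ contains a segment. Choose distinct $\hat\tau_3,\hat\tau_4$ in its relative interior, so that $\hat\nu_3=\hat\nu_4$. Choose non-parallel regular vectors $\hat\tau_1,\hat\tau_2$ with $|\hat\nu_3\cdot\hat\tau_a|<1$. Then $n_{a3}=n_{a4}\neq0$ for $a=1,2$. The equality $\lambda_1\mu_2=\lambda_2\mu_1$ would mean $t_{13}t_{24}=t_{23}t_{14}$. But $t_{13}t_{24}-t_{23}t_{14}=t_{12}t_{34}\neq0$.

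Suppose now that $N$ is strictly convex. Then non-parallel regular vectors have non-parallel gradients. Fix two such vectors $\hat\tau_3,\hat\tau_4$. If no suitable $\hat\tau_1,\hat\tau_2$ exist, there is a constant $C$ such that
\[
\det(\nu,\hat\nu_3)\det(\tau,\hat\tau_4)=C\det(\nu,\hat\nu_4)\det(\tau,\hat\tau_3)
\]
for every regular $\tau$ not parallel to $\hat\tau_3$ or $\hat\tau_4$, where $\nu$ is its gradient. Define the nonzero linear map
\[
Mx=\det(x,\hat\tau_4)\,\hat\nu_3-C\det(x,\hat\tau_3)\,\hat\nu_4,
\]
and let $J$ be a rotation by a right angle. By homogeneity, $\nabla N(x)\cdot JMx=0$ for almost every $x$. By Fubini's theorem, for almost every $x$ the locally Lipschitz function $t\mapsto N(\exp(tJM)x)$ has zero derivative almost everywhere. By continuity, $\exp(tJM)$ preserves $N$ for all $t\in\R$. A nontrivial bounded one-parameter group of linear maps of the plane is conjugate to the group of rotations, so its nonzero orbits are ellipses. The unit circle of $N$ is therefore an ellipse, contrary to the hypothesis.
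\end{proof}

For the maximum norm one may take $\hat\tau_1=(1,0)$, $\hat\tau_2=(1,\frac12)$, $\hat\tau_3=(0,1)$ and $\hat\tau_4=(\frac12,1)$. Then $\lambda_1=\lambda_2=\mu_1=1$ and $\mu_2=\frac43$.

\end{document}
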